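\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

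\begin{document}

\title[Harmonic analysis of the KPZ correspondence]{Harmonic analysis of the KPZ correspondence:\\ Salem sets from multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the distribution function of a Mandelbrot cascade or of a subcritical Gaussian multiplicative chaos (GMC) on the circle. The KPZ formula gives the Hausdorff dimension of $F(E)$ for a fixed set $E$. We prove that it gives the Fourier dimension as well: for every Borel set $E$, the image $F(E)$ is almost surely a Salem set. Moreover, for every measure $\nu$, the Fourier dimension of $F_*\nu$ equals its correlation dimension. No Fourier decay is required of $E$ or $\nu$. For GMC we prove both statements for $F^{-1}$ too, and hence for random welding homeomorphisms. The known formula for the Fourier dimension of GMC corresponds to one case of this, the image of Lebesgue measure under $F^{-1}$.

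The results on $F^{-1}$ come from a general criterion. A random compact subset of the line is Salem whenever its law varies smoothly, uniformly over all scales, under local diffeomorphisms. The decay is realized by the equilibrium measures of the set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Kahane's program \cite{K93} asks for the Fourier decay of natural random measures. It lists three ways of producing them: images of a fixed set under a random function, local times (which live on inverse images), and multiplication by random weights. The model result for the first is Kahane's theorem that Brownian images of compact sets are Salem sets \cite{K85}. For the third, Chen, Han, Qiu and Wang \cite{CHQW} and Chen, Li and Suomala \cite{CLS} computed the Fourier dimension of the Mandelbrot cascade. Lin, Qiu and Tan \cite{LQT1} then did so for GMC, proving a conjecture of Garban and Vargas \cite{GV}. In both models the answer is the correlation dimension.

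A chaos measure also defines a random function, namely its distribution function. This is the change of coordinates between the Euclidean and the random geometry of the interval. We study images and inverse images under it, for the following two random measures $M$ on $[0,1]$ (see \S\ref{sec-pre} for definitions).
\begin{itemize}
\item[(C)] The $b$-adic Mandelbrot cascade with a non-constant weight $W>0$ such that $\E[W]=1$, $\E[W\log W]<\log b$ and $\E[W^{1+\delta}]<\infty$ for some $\delta>0$.
\item[(G)] The GMC with parameter $0<\gamma<\sqrt2$ of the field on $\T=\R/\Z$ with covariance $-\log|2\sin\pi(x-y)|$.
\end{itemize}
In both cases
\[
F(x):=M([0,x])/M([0,1])
\]
is a random homeomorphism of $[0,1]$. For a non-zero compactly supported finite measure $m$ on $\R$, put $\cC_m(r)=(m\otimes m)\{|x-y|\le r\}$ and
\begin{align*}
\dim_F m&=\sup\{s\in[0,1]:|\widehat m(\xi)|^2=O(|\xi|^{-s})\text{ as }|\xi|\to\infty\},\\
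\dim_2 m&=\sup\{s\in[0,1]:\cC_m(r)=O(r^s)\text{ as }r\to0\}.
\end{align*}
For a bounded Borel set $A$, let $\dim_FA$ be the supremum of $\dim_Fm$ over probability measures with $m(A)=1$. One always has $\dim_Fm\le\dim_2m$ and $\dim_FA\le\dim_HA$. The set $A$ is \emph{Salem} if equality holds in the latter.

\medskip\noindent{\bf The Fourier--KPZ problem.}
The KPZ formula \cite{BS,RV11,DS} expresses $\dim_HF(E)$ in terms of $\dim_HE$. The set $E$ may be as rigid as the middle-third Cantor set, which carries no measure whose Fourier transform tends to zero. Does any of this rigidity survive in $F(E)$? At the level of Fourier dimension, none does.

\begin{theorem}[Fourier--KPZ theorem]\label{thm-forward}
Consider model {\rm(C)} or model {\rm(G)}.
\begin{itemize}
\item[(i)] For every non-empty Borel set $E\subset[0,1]$, almost surely $F(E)$ is a Salem set. In model {\rm(C)}, its dimension is the unique $\zeta\in[0,1]$ with
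\begin{equation}\label{eq-kpz}
\dim_HE=\zeta-\log_b\E[W^\zeta].
\end{equation}
\item[(ii)] For every non-zero finite measure $\nu$ on $[0,1]$, almost surely
\[
\dim_FF_*\nu=\dim_2F_*\nu .
\]
\end{itemize}
\end{theorem}

In model (G), the known KPZ formula \cite{RV11,RV14} identifies the dimension in (i) by $\dim_HE=(1+\gamma^2/2)\zeta-\gamma^2\zeta^2/2$. We do not use that formula. In this model we can also go in the opposite direction.

\begin{theorem}[Inverse images]\label{thm-inverse}
Consider model {\rm(G)}.
\begin{itemize}
\item[(i)] For every non-empty Borel set $E\subset[0,1]$, almost surely $F^{-1}(E)$ is a Salem set.
\item[(ii)] For every non-zero finite measure $\nu$ on $[0,1]$, almost surely
\[
\dim_F(F^{-1})_*\nu=\dim_2(F^{-1})_*\nu .
\]
\end{itemize}
\end{theorem}

Since $(F^{-1})_*\Leb=M/M([0,1])$, the case $\nu=\Leb$ of (ii) is the known identity $\dim_FM=\dim_2M$ behind the Garban--Vargas formula. The case $\nu=\Leb$ of Theorem~\ref{thm-forward} concerns the \emph{inverse measure} $F_*\Leb$, whose distribution function is $F^{-1}$.

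\begin{corollary}[Exact Fourier dimension of the inverse measure]\label{cor-inverse}
In model {\rm(C)}, almost surely,
\begin{equation}\label{eq-D}
\dim_FF_*\Leb=\sup\Big\{s\ge0:\ \min_{0\le\theta\le1}b^{1-2\theta}\,\E\big[(W/b)^{-s\theta}\big]<1\Big\}.
\end{equation}
In model {\rm(G)}, $\dim_FF_*\Leb$ is almost surely the positive root $D$ of
\begin{equation}\label{eq-DG}
(1+D)(1+\gamma^2D/2)=2.
\end{equation}
For log-normal weights $W=e^{\sigma N-\sigma^2/2}$, formula \eqref{eq-D} reduces to \eqref{eq-DG} with $\gamma^2=\sigma^2/\log b$.
\end{corollary}

\begin{remark*}
The Fourier dimension of $M$ has a phase transition at $\gamma^2=1/2$ and tends to $0$ as $\gamma^2\to2$ \cite{CHQW,LQT1}. That of the inverse measure is analytic in $\gamma$ and tends to $\sqrt2-1$.
\end{remark*}

\noindent{\bf A general criterion.}
Theorem~\ref{thm-inverse} follows from a statement in which no chaos appears. Fix $v\in C_c^\infty((-3,3))$ with $v=1$ on $[-2,2]$. For $0<r\le1/100$ and $[x_0-3r,x_0+3r]\subset(0,1)$, let $(\varphi_t)_{t\in\R}$ be the flow of the vector field
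\[
x\longmapsto r\,v\big((x-x_0)/r\big).
\]
We call it a \emph{local flow}. For $|t|\le1$ it translates $[x_0-r,x_0+r]$ by $rt$, and it fixes every point outside $(x_0-3r,x_0+3r)$. It acts on sets by images and on measures by push-forward.

\begin{definition*}
A random compact subset $\omega$ of $[0,1]$, or a random finite measure $\omega$ on $[0,1]$, is \emph{smoothly quasi-invariant} if there are constants $C_k$ with the following property. For every local flow and every bounded Borel function $\Lambda$, the map $t\mapsto\E[\Lambda(\varphi_t\omega)]$ is smooth and
\begin{equation}\label{eq-QI}
\big|\partial_t^k\,\E[\Lambda(\varphi_t\omega)]\big|\le C_k\|\Lambda\|_\infty\qquad(k\ge1,\ |t|\le1).
\end{equation}
\end{definition*}

\begin{theorem}[Quasi-invariance implies optimal decay]\label{thm-QI}
Let $A$ be a random non-empty compact set and $m$ a random non-zero finite measure, each smoothly quasi-invariant. Then, almost surely:
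\begin{itemize}
\item[(i)] $\dim_Fm=\dim_2m$;
\item[(ii)] for every $s$ less than the lower Hausdorff dimension of $m$, the measure $m$ is an increasing limit of measures of Fourier dimension at least $s$;
\item[(iii)] $A$ is a Salem set.
\end{itemize}
\end{theorem}

The theorem assumes no independence, martingale structure, self-similarity or moment bound, and the dimensions need not be known. Its hypothesis passes to every Borel function of $\omega$ that commutes with local flows.

\subsection{Consequences and discussions}\

\medskip\noindent{\it A. Conformal welding.}
Let $F_1,F_2$ be independent homeomorphisms of type (G), with arbitrary parameters in $(0,\sqrt2)$. Maps of the form $h=F_2^{-1}\circ F_1$ arise in the welding constructions of \cite{AJKS,She}.

\begin{corollary}\label{cor-weld}
For every non-empty Borel set $E$ and every non-zero finite measure $\nu$ on $[0,1]$, almost surely $h(E)$ and $h^{-1}(E)$ are Salem sets, and $\dim_Fh_*\nu=\dim_2h_*\nu$.
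\end{corollary}

\noindent{\it B. The failure of the Salem property is due to a small part of the mass.}
The measure $M$ in (G) is not Salem, since $\dim_2M<1-\gamma^2/2=\dim_HM$. Nevertheless:

\begin{corollary}\label{cor-carrier}
In model {\rm(G)}, almost surely, every Borel set of full $M$-measure has Fourier dimension at least $1-\gamma^2/2$. In particular, the set of points where $M$ has local dimension $1-\gamma^2/2$ is Salem.
\end{corollary}

\noindent{\it C. Arithmetic of KPZ images.}
Suppose $\dim_HE>0$, and let $\zeta>0$ be the dimension of $F(E)$. By Theorem~\ref{thm-forward} and \cite{DEL}, almost surely $F(E)$ contains numbers that are normal in every base. By taking convolution powers, the $k$-fold sum $F(E)+\dots+F(E)$ has positive length if $k\zeta>1$, and non-empty interior if $k\zeta>2$.

\medskip\noindent{\it D. What is not covered.}
We do not prove Theorem~\ref{thm-inverse} for model (C), because local flows do not respect the $b$-adic grid. Critical chaos is not treated either.

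\subsection{Main ingredients}\

\medskip\noindent{\bf Part 1. Random phases.}
In $\int e^{-2\pi i\xi F}d\nu$ the chaos sits in the phase. We cut $[0,1]$ into intervals of $M$-mass about $1/|\xi|$, and condition on everything except one independent ingredient in each interval. The phase then performs a random walk on the circle, which gives square-root cancellation. For sets, the measure $\nu$ must depend on the chaos. We arrange that it does not depend on the ingredients left random.

\medskip\noindent{\bf Part 2. Local flows.}
Expand a high moment of $\widehat m(\xi)$ over cells slightly longer than $1/|\xi|$. If one cell in a term is isolated from the others, a local flow rotates that term rapidly while changing the law of $m$ slowly. Such a term is negligible. The remaining terms sum to a power of the correlation integral. For a set we need a Frostman measure that responds smoothly to the flow. The Riesz equilibrium measure does, because it solves a linear problem for a Dirichlet form.

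\subsection{Literature review}
The results of \cite{CHQW,CLS,LQT1} have been extended to other models and higher dimensions \cite{LQT2,CLQ}, to minimal integrability \cite{CCF}, to curves \cite{RS} and to domains with boundary \cite{OV}. Fourier decay at criticality is proved in \cite{CCFG,Won}. These works concern random weights acting on a fixed smooth measure. For a fractal base measure $\nu$, a lower bound is given in \cite[\S11]{CHQW} under the hypothesis $\dim_F\nu>0$. To our knowledge, the Fourier dimension of KPZ images and inverse images has not been determined before.

The closest antecedent of Part 1 is the work of Ekstr\"om \cite{Ek}. For a given set he constructs a random diffeomorphism that produces Fourier decay, by perturbing the lengths of gaps. Here the random map is prescribed and singular, and we must find suitable perturbations inside it. Lemma~\ref{lem-phase} uses Gordin's martingale decomposition \cite{Gor}. The use of high moments goes back to Salem and Kahane \cite{K85}. Quasi-invariance of the log-correlated field under smooth circle diffeomorphisms is known. It rests on their action on $H^{1/2}$ \cite{NS}, and it has been developed for SLE welding measures in \cite{FS,Fan}. What we add is a bound uniform over scales and its conversion into Fourier decay. Statement (ii) of Theorem~\ref{thm-QI} is in the spirit of the modified Fourier dimension of \cite{EPS}.

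\subsection{Organization of the paper}
The models are defined in \S\ref{sec-pre}, and the results we quote on trees and capacities are stated in \S\ref{sec-tools}. Part 1 is carried out in \S\ref{sec-phase}. Theorem~\ref{thm-QI} is proved in \S\ref{sec-QI}, and its hypothesis is checked for GMC in \S\ref{sec-GMCQI}. The remaining theorems and the corollaries are proved in \S\ref{sec-proofs}. The Appendix contains a lemma on Gaussian densities.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation and dimensions}
We write $e(x)=e^{-2\pi ix}$ and $\widehat m(\xi)=\int e(\xi x)\,dm(x)$. The notation $A\lesssim_kB$ means $A\le CB$ with $C$ depending on $k$ and on fixed parameters. In almost sure estimates, $C$ may be random.

We use the following standard facts \cite{Mat}. The correlation dimension $\dim_2m$ is the supremum of the $s\in[0,1)$ with
\[
I_s(m):=\iint|x-y|^{-s}\,dm(x)\,dm(y)<\infty.
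\]
A Borel set of Hausdorff dimension greater than $s$ has a compact subset carrying a probability measure with $m(J)\lesssim|J|^s$ for all intervals $J$ and with $I_s(m)<\infty$. Both $\dim_2$ and $\dim_H$ are bi-Lipschitz invariants, and $\dim_F$ is invariant under dilations. If the $J_i$ are disjoint and have diameter at most $r$, then
\begin{equation}\label{eq-corr}
\sum_im(J_i)^2\le\cC_m(r).
\end{equation}

The letter $R$ ranges over powers of $2$, and $\Xi_R=[R,2R]\cap R^{-1}\Z$. Since $\widehat m$ is Lipschitz,
\begin{equation}\label{eq-net}
\sup_{R\le|\xi|\le2R}|\widehat m(\xi)|\le\max_{\xi\in\Xi_R}|\widehat m(\xi)|+O(1/R).
\end{equation}

For Borel $E$, the events $\{\dim_FF^{\pm1}(E)>s\}$ and $\{\dim_HF^{\pm1}(E)>s\}$ are projections of Borel sets of pairs $(F,\nu)$ with $\nu(E)=1$. They are therefore analytic. We complete the probability space and apply Fubini's theorem to them without comment.

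\subsection{Mandelbrot cascades}
Attach independent copies $W_u$ of $W$ to the non-root vertices $u$ of the $b$-ary tree. Let $|u|$ be the depth of $u$, and let $I_u$ be the corresponding $b$-adic interval. Let $Q_u$ be the product of $W_w/b$ over the non-root ancestors $w$ of $u$, including $u$ itself. The cascade is the weak limit of $\sum_{|u|=n}b^nQ_u\one_{I_u}dx$.

By \cite{KP}, under (C) it has no atoms and
\[
M(I_u)=Q_uZ_u .
\]
Here $Z_u$ is a function of the weights strictly below $u$ and has the law of $Z=M([0,1])$, with $Z>0$ and $\E[Z]=1$. The variable $Z$ is not constant, since otherwise $\sum_{|u|=1}W_u$ would be constant. Hence there are $t_0,c>0$ with
\begin{equation}\label{eq-char}
|\E[e(tZ)]|\le1-ct^2\qquad(|t|\le t_0).
\end{equation}
There is $p>1$ with $\vartheta:=b\,\E[(W/b)^p]<1$, and so
\begin{equation}\label{eq-depth}
\PP\Big(\max_{|u|=n}Q_u>\rho\Big)\le\vartheta^n\rho^{-p}.
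\end{equation}
In particular, there is $c>0$ such that almost surely $Q_u\lesssim b^{-c|u|}$ for all $u$.

\subsection{Gaussian multiplicative chaos}
Modulo constants, the field $X$ in (G) is the standard Gaussian of the Hilbert space $H$ of real functions modulo constants with
\begin{equation}\label{eq-H}
\|f\|_H^2=2\sum_{n\in\Z}|n||\widehat f(n)|^2\lesssim\|f\|_2\|f'\|_2 .
\end{equation}
With $X_\varepsilon$ a mollification of $X$, the measure $M$ is the limit in probability
\begin{equation}\label{eq-GMC}
M=\lim_{\varepsilon\to0}\exp\big(\gamma X_\varepsilon-\tfrac{\gamma^2}2\Var X_\varepsilon\big)\,dx .
\end{equation}
Note that $\Var X_\varepsilon$ does not depend on $x$. We use the following known properties \cite{RV14,Ber,Sha,Bert}.
\begin{itemize}
\item[(G1)] Almost surely $M$ has full support, and $M(J)\lesssim|J|^a$ for some $a>0$.
\item[(G2)] If $\varphi$ is a smooth orientation-preserving diffeomorphism of $\T$ and $q_\gamma=1/\gamma+\gamma/2$, then replacing $X$ by $X\circ\varphi+q_\gamma\log\varphi'$ in \eqref{eq-GMC}, with the same constant $\Var X_\varepsilon$, produces $(\varphi^{-1})_*M$.
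\item[(G3)] For $s>0$, one has $\E[M(J)^{-s}]\lesssim_s|J|^{-(1+\gamma^2/2)s-\gamma^2s^2/2}$.
\item[(G4)] For $|q|<\sqrt2/\gamma$, the set where $M$ has local dimension $1+\gamma^2/2-q\gamma^2$ almost surely has Hausdorff dimension $1-q^2\gamma^2/2$. For $q=1$ it has full $M$-measure.
\end{itemize}
Property (G2) is the usual coordinate change rule. It holds because the chaos does not depend on the approximation scheme, and the mollified variance of $X\circ\varphi$ is $\Var X_\varepsilon-\log\varphi'+o(1)$. Properties (G3) and (G4) are needed only for Corollaries~\ref{cor-inverse} and~\ref{cor-carrier}.

\section{Standard results on trees and capacities}\label{sec-tools}

\subsection{Flows on trees}
The branching number $\br(T)$ of an infinite, locally finite rooted tree is the supremum of the $\lambda$ for which $\inf_\Pi\sum_{u\in\Pi}\lambda^{-|u|}>0$. Here $\Pi$ ranges over the cutsets separating the root from infinity.
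\begin{itemize}
\item[(T1)] (Lyons \cite{Ly}.) The critical parameter for Bernoulli percolation on $T$ is $1/\br(T)$.
\item[(T2)] (Lyons--Pemantle \cite{LP}.) Let $A_u$ be independent copies of a variable $A\in(0,\infty)$, and let $C_u$ be their product along the path from the root to $u$. If $\br(T)\min_{0\le\theta\le1}\E[A^\theta]>1$, then almost surely $\inf_\Pi\sum_{u\in\Pi}C_u>0$. Equivalently, there is a non-zero flow from the root to infinity whose value at each $u$ is at most $C_u$.
\end{itemize}

\subsection{Equilibrium measures}\label{sec-equil}
Fix $0<s<1$. Let $\cD$ be the completion of $C_c^\infty(\R)$ for the form
\[
\cE(f,g)=\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{2-s}}\,dx\,dy .
\]
For compact $A\subset[0,1]$, let $\cD_A$ be the closure of $C_c^\infty(\R\setminus A)$ in $\cD$. Fix $\chi_0\in C_c^\infty(\R)$ equal to $1$ on $[-1,2]$, and let $u_A$ minimize $\cE$ on $\chi_0+\cD_A$.

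By classical potential theory \cite{Lan,FOT}, there is a positive measure $e_A$ on $A$ such that
\begin{equation}\label{eq-equil}
\cE(u_A,f)=\int f\,de_A\quad(f\in C_c^\infty),\qquad\sup_x\int|x-y|^{-s}\,de_A(y)\le C_s .
\end{equation}
It is a constant multiple of the Riesz equilibrium measure, and it is non-zero if $\dim_HA>s$. By \eqref{eq-equil}, $e_A(J)\lesssim_s|J|^s$ for all intervals $J$, with a constant independent of $A$. The map $A\mapsto e_A$ is Borel. Indeed, it is weakly continuous along decreasing sequences, and $A$ is the decreasing limit of its dyadic hulls.

\section{Square-root cancellation from random phases}\label{sec-phase}

\subsection{A martingale estimate}

\begin{lemma}\label{lem-phase}
Let $\nu$ be a finite measure on $[0,1]$, and let $J_1,\dots,J_n$ be a partition into intervals with endpoints $0=a_0<\dots<a_n=1$. Let $G$ be a random continuous function with $G(0)=0$, such that the $n$ processes $(G(x)-G(a_{i-1}))_{x\in J_i}$ are independent. Put $\Delta_i=G(a_i)-G(a_{i-1})$, and suppose that $|\E[e(\xi\Delta_i)]|\le1-\kappa$ for $i<n$, where $0<\kappa\le1$. Then, for $t>0$,
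\[
\PP\Big(|\widehat{G_*\nu}(\xi)|>\frac{1+t}\kappa\Big(\sum_i\nu(J_i)^2\Big)^{1/2}\Big)\le4e^{-t^2/36}.
\]
\end{lemma}

\begin{proof}
Put $y_i=\nu(J_i)$ and $Y_i=\int_{J_i}e(\xi(G(x)-G(a_{i-1})))\,d\nu(x)$. Define numbers $h_i$ by $h_{n+1}=0$ and
\[
h_i=\E[Y_i]+\E[e(\xi\Delta_i)]\,h_{i+1}.
\]
Then $|h_i|\le\sum_{j\ge i}(1-\kappa)^{j-i}y_j$, so $\|h\|_{\ell^2}\le\|y\|_{\ell^2}/\kappa$. The variables
\[
D_i=e(\xi G(a_{i-1}))\big(Y_i+e(\xi\Delta_i)h_{i+1}-h_i\big)
\]
are martingale differences, and telescoping gives $\widehat{G_*\nu}(\xi)=h_1+\sum_iD_i$. We have $|D_i|\le y_i+|h_{i+1}|+|h_i|$, and these bounds have $\ell^2$ norm at most $3\|y\|_{\ell^2}/\kappa$. Apply Azuma's inequality to the real and imaginary parts.
\end{proof}

\subsection{Cascades}
Let $G(x)=M([0,x])$ in model (C). For $0<\rho<1$, call a vertex $u$ \emph{high} if $Q_w>\rho$ for all ancestors $w$ of $u$, including $u$. Let $\cL_\rho$ be the set of children of high vertices that are not high. Almost surely $\cL_\rho$ is finite, and its intervals partition $[0,1]$ (we attach the point $1$ to the last one). We order them from left to right and put
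\[
\Sigma_\nu(\rho)=\sum_{u\in\cL_\rho}\nu(I_u)^2 .
\]

Fix $\eta\in(0,1)$, and \emph{mark} each non-root vertex with probability $\eta$, independently of the other marks and of the weights. Choose $w_0>0$ with $\PP(W<w_0)\le2^{-8}$. Call $u\in\cL_\rho$ \emph{active} if it is marked and $W_u\ge w_0$. The parent of such a vertex is high, so
\begin{equation}\label{eq-active}
w_0\rho/b\le Q_u\le\rho .
\end{equation}

\begin{lemma}\label{lem-runs}
There is $C$ such that, for small $\rho$ and with probability at least $1-3\rho$, every run of $L=\lceil C\log(1/\rho)\rceil$ consecutive elements of $\cL_\rho$ contains an active vertex.
\end{lemma}

\begin{proof}
By \eqref{eq-depth}, we can choose $D=\lceil C_0\log(1/\rho)\rceil$ so that, with probability at least $1-\rho$, no high vertex has depth $D$. Assume this, and take $L\ge D$.

Explore the children of high vertices in depth-first order, stopping at depth $D$. Each vertex visited is determined by the weights already read. The weights read therefore form an i.i.d.\ sequence, which we continue with independent copies after the exploration ends. At most $b^{D+1}$ vertices are visited.

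Consider the stretch of the exploration from the first to the last of $L$ consecutive elements of $\cL_\rho$. A high vertex in this stretch is either an ancestor of the last element, or has its whole explored subtree inside the stretch. There are at most $D$ vertices of the first kind. Those of the second kind are the internal vertices of a forest of full $b$-ary trees with at most $L$ leaves, so there are at most $L$ of them. Hence the stretch has length at most $3L$.

If at least $L/2$ elements of some run have weight below $w_0$, then some window of length $3L$ in the i.i.d.\ sequence has at least $L/2$ terms below $w_0$. This has probability at most
\[
b^{D+1}\,2^{3L}\,(2^{-8})^{L/2}=b^{D+1}2^{-L}.
\]
Otherwise, given the weights, the probability that some run has no active vertex is at most $b^D(1-\eta)^{L/2}$. Both bounds are at most $\rho$ if $C$ is large.
\end{proof}

Call a random finite measure \emph{admissible} if it is a measurable function of the marks and of the weights of vertices that have no marked strict ancestor. Deterministic measures are admissible.

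\begin{proposition}\label{prop-cascade}
Let $\nu$ be admissible and $\rho_R=t_0/(2R)$. Almost surely, for large $R$,
\[
\sup_{R\le|\xi|\le2R}|\widehat{G_*\nu}(\xi)|\lesssim(\log R)^{3/2}\,\Sigma_\nu(\rho_R)^{1/2}+1/R .
\]
\end{proposition}

\begin{proof}
Let $\rho=\rho_R$. Condition on the marks and on all weights except those strictly below active vertices. This determines $\cL_\rho$, the active vertices and $\nu$. The remaining weights are still i.i.d.

Suppose that the event of Lemma~\ref{lem-runs} holds, and cut $[0,1]$ at the right endpoint of each active interval. The resulting intervals $J_i$ consist of at most $L$ cells each, so
\[
\sum_i\nu(J_i)^2\le L\,\Sigma_\nu(\rho).
\]
The increments of $G$ on different $J_i$ are conditionally independent. Except possibly for the last, each $J_i$ contains exactly one active cell $I_u$, and $M(J_i)$ is a constant plus $Q_uZ_u$. For $\xi\in[R,2R]$, \eqref{eq-active} gives $t_0w_0/(2b)\le\xi Q_u\le t_0$. By \eqref{eq-char}, Lemma~\ref{lem-phase} applies with a constant $\kappa>0$.

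Take $t=\log R$. The failure probabilities are summable over $\xi\in\Xi_R$ and over $R$. The Borel--Cantelli lemma and \eqref{eq-net} finish the proof.
\end{proof}

\subsection{Gaussian chaos}
Consider the dyadic intervals $I$ whose concentric triple $3I$ lies in $[0,1]$. For each, let $\beta_I$ be the piecewise linear function that equals $1$ on $I$ and vanishes outside $3I$. With independent standard Gaussians $g_I$ and $\theta_k=c_0k^{-2}$, put
\[
\Psi=\sum_{k\ge2}\theta_k\sum_{|I|=2^{-k}}g_I\beta_I .
\]
Almost surely $\max_{|I|=2^{-k}}|g_I|\lesssim\sqrt k$. So $\Psi$ is continuous, and all its subsums are uniformly bounded.

\begin{lemma}\label{lem-decomp}
If $c_0$ is small, model {\rm(G)} can be realized so that $M$ is a random constant times $e^{\gamma\Psi}M_0$, where $M_0$ is independent of $(g_I)$ and satisfies {\rm(G1)}.
\end{lemma}

\begin{proof}
By \eqref{eq-H} and bounded overlap,
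\[
\Big\|\sum_{|I|=2^{-k}}c_I\beta_I\Big\|_H^2\lesssim\sum_{|I|=2^{-k}}c_I^2
\]
uniformly in $k$. For small $c_0$, the operator $T:\ell^2\to H$ given by $T(c_I)=\sum_k\theta_k\sum_{|I|=2^{-k}}c_I\beta_I$ therefore has norm at most $1$. Hence we may write $X=X_0+\Psi-\int\Psi$, where $X_0$ is an independent Gaussian field with covariance operator $\mathrm{Id}-TT^*$. As $\Psi$ is continuous, the measures $\exp(\gamma X_{0,\varepsilon}-\frac{\gamma^2}2\Var X_\varepsilon)\,dx$ converge to $M_0:=e^{-\gamma(\Psi-\int\Psi)}M$. Thus $M_0$ is a function of $X_0$.
\end{proof}

\begin{proposition}\label{prop-gauss}
Let $M_0$ be a deterministic measure satisfying {\rm(G1)}, and put $G_0(x)=M_0([0,x])$ and $G(x)=\int_0^xe^{\gamma\Psi}dM_0$. For every finite measure $\nu$, almost surely, for large $R$,
\[
\sup_{R\le|\xi|\le2R}|\widehat{G_*\nu}(\xi)|\lesssim(\log R)^{10}\,\cC_{(G_0)_*\nu}(1/R)^{1/2}+1/R .
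\]
\end{proposition}

\begin{proof}
Put $\ell=\log R$ and $\rho=1/(R\ell)$. Cut $[0,1]$ into consecutive intervals $J_1,\dots,J_n$ of $M_0$-mass $\rho$, the last being possibly lighter. By \eqref{eq-corr},
\[
\sum_i\nu(J_i)^2\le\cC_{(G_0)_*\nu}(1/R).
\]

By (G1) there is $k_0\lesssim\ell$ such that intervals of length $2^{1-k_0}$ have mass at most $\rho/4$. Fix $i<n$, and consider the maximal dyadic intervals $I$ with $3I\subset\overline{J_i}$. There are $O(1)$ of them at each level. Those of level at most $k_0$ cover $J_i$ except within distance $2^{1-k_0}$ of its endpoints, so they carry mass at least $\rho/2$. One of them, say $I_i$, therefore has level $k_i\lesssim\ell$ and mass $M_0(I_i)\gtrsim\rho/\ell$.

Condition on all $g_I$ except the $g_{I_i}$. Let $\Psi'$ be the sum of the conditioned terms, and suppose that $\ell^{-1/2}\le e^{\gamma\Psi'}\le\ell^{1/2}$ everywhere. Almost surely this holds for all large $R$. The increments of $G$ on the $J_i$ are conditionally independent, and the total increment over $J_i$ is $\Delta_i(g_{I_i})$, where
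\[
\Delta_i(g)=\int_{J_i}e^{\gamma\theta_{k_i}g\beta_{I_i}}e^{\gamma\Psi'}dM_0 .
\]
For $g\in[1,2]$, $g'\in[-1,0]$ and $\xi\in[R,2R]$, we get
\[
\ell^{-9/2}\lesssim\theta_{k_i}R\,M_0(I_i)\,\ell^{-1/2}\lesssim\xi\big(\Delta_i(g)-\Delta_i(g')\big)\lesssim R\rho\,\ell^{1/2}=\ell^{-1/2}.
\]
Taking $g,g'$ to be independent standard Gaussians, it follows that for large $R$
\[
1-\big|\E[e(\xi\Delta_i(g))]\big|^2=\E\big[1-\cos2\pi\xi(\Delta_i(g)-\Delta_i(g'))\big]\gtrsim\ell^{-9}.
\]
Apply Lemma~\ref{lem-phase} with $\kappa\gtrsim\ell^{-9}$ and $t=\ell$, and conclude as in Proposition~\ref{prop-cascade}.
\end{proof}

\section{Square-root cancellation from quasi-invariance}\label{sec-QI}

This section proves Theorem~\ref{thm-QI}. Normalization commutes with local flows, so we may assume that $m$ is a probability measure. Fix $s\in(0,1)$, an integer $L\ge1$, and a smooth non-increasing function $\chi:[0,\infty]\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty]$. Put $U_m(x)=\int|x-y|^{-s}dm(y)$. We treat three random measures $\fm=\fm(\omega)$ together:
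\[
\text{(a) }\ \omega=m,\ \fm=m;\qquad\text{(b) }\ \omega=m,\ \fm=\chi(U_m/L)\,m;\qquad\text{(c) }\ \omega=A,\ \fm=e_A .
\]
In all three cases the total mass is bounded by a constant. In cases (b) and (c),
\begin{equation}\label{eq-frost}
\fm(J)\lesssim|J|^s\quad\text{for all intervals }J,
\end{equation}
with a deterministic constant. For (b), this holds because $m(J)\le2L|J|^s$ whenever $J$ meets $\{U_m\le2L\}$.

\subsection{Smooth dependence on the flow}
Write $\|f\|_{H^1}=\|f\|_2+\|f'\|_2$. This norm dominates both $\|f\|_\infty$ and $\cE(f,f)^{1/2}$, up to constants.

\begin{lemma}\label{lem-smooth}
Put $\fm_t=(\varphi_{-t})_*\fm(\varphi_t\omega)$. Then $t\mapsto\fm_t$ is smooth on $[-1,1]$, with values in the dual of $H^1(\R)$. Its derivatives of each order are bounded uniformly in $\omega$ and in the local flow.
\end{lemma}

\begin{proof}
By scaling, $\varphi_t'$ is bounded above and below, and its $t$-derivatives of each order are bounded, uniformly in $x_0,r$ and $|t|\le1$. The same holds for
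\[
\delta_t(x,y)=\frac{\varphi_t(x)-\varphi_t(y)}{x-y},
\]
which is an average of $\varphi_t'$.

In case (a), $\fm_t=m$. In case (b), $\fm_t=\chi(U_t/L)\,m$, where
\[
U_t(x)=\int\delta_t(x,y)^{-s}|x-y|^{-s}\,dm(y).
\]
Either $U_t(x)=\infty$ for all $t$, or $|\partial_t^kU_t(x)|\lesssim_kU_t(x)$. Since $\chi$ vanishes on $[2,\infty]$, all $t$-derivatives of $\chi(U_t/L)$ are uniformly bounded.

In case (c), let $\cE_t(f,g)=\cE(f\circ\varphi_{-t},g\circ\varphi_{-t})$. By a change of variables, $\cE_t$ is obtained by inserting the weight
\[
\varphi_t'(x)\,\varphi_t'(y)\,\delta_t(x,y)^{s-2}
\]
into the integral defining $\cE$. So $\cE_t(f,g)=\cE(B_tf,g)$, where the operators $B_t$ on $\cD$ are uniformly coercive and have uniformly bounded $t$-derivatives of each order.

Composition with $\varphi_t$ maps $\chi_0+\cD_{\varphi_tA}$ onto $\chi_0+\cD_A$. Hence $u_t:=u_{\varphi_tA}\circ\varphi_t$ minimizes $\cE_t$ on the fixed affine space $\chi_0+\cD_A$. If $P$ is the orthogonal projection onto $\cD_A$, this says that
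\[
u_t=\chi_0-(PB_t|_{\cD_A})^{-1}PB_t\chi_0 .
\]
Thus $u_t$ has bounded $t$-derivatives in $\cD$, uniformly in $A$. Finally, \eqref{eq-equil} gives $\int f\,d\fm_t=\cE_t(u_t,f)$.
\end{proof}

\begin{lemma}\label{lem-osc}
Let $|\lambda|\ge1$. Suppose that $g(t)=e(\lambda t)u(t)$ on $[-1,1]$, and that the derivatives of both $g$ and $u$ of orders $0,\dots,K$ are bounded by $B$. Then $|u(0)|\lesssim_KB|\lambda|^{-K/2}$.
\end{lemma}

\begin{proof}
Choose $w\in C_c^\infty((-1,1))$ with $\int w=1$ and $\int t^kw(t)\,dt=0$ for $1\le k<K$. Put $\tau=|\lambda|^{-1/2}$. Taylor's formula gives $u(0)=\int u(\tau t)w(t)\,dt+O(B\tau^K)$. The integral equals $\int g(\tau t)w(t)e(-\lambda\tau t)\,dt$. After $K$ integrations by parts, this is $O(B|\lambda\tau|^{-K})$.
\end{proof}

\subsection{The moment estimate}
Fix $\varepsilon\in(0,1/2)$ and an integer $q\ge1$. For large $\xi$ put
\[
N=\lfloor\xi^{1-\varepsilon}\rfloor,\qquad r=1/N,\qquad\lambda=\xi r\ge\xi^\varepsilon .
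\]
Choose a smooth $\psi\ge0$, supported in $[-1,1]$, with $\sum_{j\in\Z}\psi(\cdot-j)=1$. For $0\le j\le N$ set
\[
\psi_j(x)=\psi(x/r-j),\qquad m_j=\int\psi_j\,d\fm,\qquad T_j=\int\psi_j(x)e(\xi x)\,d\fm(x).
\]
Then $\widehat\fm(\xi)=\sum_jT_j$ and $|T_j|\le m_j$. Define
\[
\Theta=\chi\Big(r^{-s}\sum_jm_j^2\Big)\ \text{ in case (a)},\qquad\Theta=1\ \text{ in cases (b) and (c)}.
\]
By this definition and \eqref{eq-frost}, in all cases
\begin{equation}\label{eq-Theta}
\Theta\ne0\quad\Longrightarrow\quad\sum_jm_j^2\lesssim r^s .
\end{equation}

\begin{proposition}\label{prop-moment}
We have $\E\big[\Theta\,|\widehat\fm(\xi)|^{2q}\big]\lesssim_{q,\varepsilon}r^{sq}$.
\end{proposition}

\begin{proof}
By \eqref{eq-Theta}, the eight terms $T_j$ with $j<4$ or $j>N-4$ are $O(r^{s/2})$ where $\Theta\ne0$, and we discard them. It remains to sum $\E[\Lambda]$ over $(j_1,\dots,j_{2q})\in\{4,\dots,N-4\}^{2q}$, where
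\[
\Lambda=\Lambda(\omega)=\Theta\;T_{j_1}\cdots T_{j_q}\overline{T_{j_{q+1}}}\cdots\overline{T_{j_{2q}}}.
\]
Join two positions $a\ne a'$ if $|j_a-j_{a'}|\le3$.

\smallskip\noindent{\it Step 1. Tuples with no isolated position.}
The positions split into connected components of sizes $l\ge2$. The indices in a component lie within $6q$ of one another. The sum of $\prod_am_{j_a}$ over the indices of one component is therefore at most
\[
\sum_j\Big(\sum_{|i-j|\le6q}m_i\Big)^l\lesssim_q\Big(\sum_jm_j^2\Big)^{l/2}.
\]
Multiply over the components, sum over the partitions of the positions, and use \eqref{eq-Theta}. These tuples contribute $O(r^{sq})$.

\smallskip\noindent{\it Step 2. A tuple with an isolated position.}
Let $j$ be the index at that position, and let $\varphi_t$ be the local flow with centre $x_0=jr$ and scale $r$. As $\Lambda$ is bounded, \eqref{eq-QI} shows that $g(t)=\E[\Lambda(\varphi_t\omega)]$ has derivatives $O_{k,q}(1)$ on $[-1,1]$.

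We now compute $g$ directly. Every other index $i$ of the tuple has $|i-j|\ge4$, so $\varphi_t$ is the identity on the support of $\psi_i$. On the support of $\psi_j$, the map $\varphi_{-t}$ is translation by $-rt$. Hence, for $|t|\le1$,
\begin{align*}
T_i(\varphi_t\omega)&=\int\psi_i(x)e(\xi x)\,d\fm_t(x),\\
T_j(\varphi_t\omega)&=e(\lambda t)\int\psi_j(x+rt)e(\xi x)\,d\fm_t(x).
\end{align*}
The test functions and their $t$-derivatives have $H^1$ norm $O_k(\xi)$. By Lemma~\ref{lem-smooth}, both integrals have $t$-derivatives $O_k(\xi)$. It is essential that the power of $\xi$ does not grow with $k$.

The cutoff $\Theta(\varphi_t\omega)$ has $t$-derivatives $O_k(1)$. This needs proof only in case (a), where
\[
\Theta(\varphi_tm)=\chi\Big(r^{-s}\sum_i\Big(\int\psi_i\circ\varphi_t\,dm\Big)^2\Big).
\]
Only the terms with $|i-j|\le3$ vary. Put $B=[x_0-3r,x_0+3r]$. The $t$-derivatives of $\psi_i\circ\varphi_t$ are $O_k(\one_B)$. At a time when some derivative of $\chi$ is non-zero, the argument of $\chi$ is at most $2$. Then every integral in the sum is $O(r^{s/2})$, and $m(B)=(\varphi_tm)(B)\lesssim r^{s/2}$. So the derivatives of the argument are $O_k(1)$ at such times, as required.

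We have shown that $g(t)=e(\pm\lambda t)u(t)$ with $|u^{(k)}|\lesssim_{k,q}\xi^{2q}$. By Lemma~\ref{lem-osc}, for every $K$,
\[
|\E[\Lambda]|=|u(0)|\lesssim_{K,q}\xi^{2q-\varepsilon K/2}.
\]
There are at most $\xi^{2q}$ tuples. For $K\ge10q/\varepsilon$ their total contribution is $O(\xi^{-q})=O(r^{sq})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-QI}}
Choose $q$ with $2q\varepsilon\ge3$. By Proposition~\ref{prop-moment},
\[
\PP\big(\Theta=1,\ |\widehat\fm(\xi)|>\xi^\varepsilon r^{s/2}\big)\lesssim\xi^{-3}.
\]
This is summable over $\bigcup_R\Xi_R$. In case (a), on the event $\{\dim_2m>s\}$, we have $\sum_jm_j^2\lesssim\cC_m(2r)=o(r^s)$, so $\Theta=1$ for large $\xi$. Use the Borel--Cantelli lemma and \eqref{eq-net}, and let $\varepsilon\to0$ along a sequence. Almost surely,
\[
\widehat\fm(\xi)=O(|\xi|^{-s'/2})\quad\text{for all }s'<s,
\]
on $\{\dim_2m>s\}$ in case (a), and without restriction in cases (b) and (c). This holds simultaneously for all rational $s$ and all integers $L$.

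Case (a) gives (i). If $s$ is less than the lower Hausdorff dimension of $m$, then $U_m<\infty$ holds $m$-almost everywhere. The measures in case (b) then increase to $m$ as $L\to\infty$, which gives (ii). If $s<\dim_HA$, then $e_A\ne0$, so case (c) gives $\dim_FA\ge s$. This is (iii).\qed

\section{Smooth quasi-invariance of GMC}\label{sec-GMCQI}

\begin{proposition}\label{prop-GMCQI}
In model {\rm(G)}, the measure $\overline M=M/M([0,1])$ is smoothly quasi-invariant.
\end{proposition}

\begin{proof}
Regard a local flow as a flow on $\T$. By (G2), $\varphi_t\overline M$ is the normalized chaos of the field
\[
Y_t=X\circ\varphi_{-t}+q_\gamma\log\varphi_{-t}' .
\]
The normalized chaos depends on a field only modulo constants. The field $Y_t$ is Gaussian with mean $a_t=q_\gamma\log\varphi_{-t}'$. Its covariance exceeds that of $X$ by the smooth symmetric kernel
\[
k_t(x,y)=-\log\frac{\sin\pi(\varphi_{-t}(x)-\varphi_{-t}(y))}{\sin\pi(x-y)} .
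\]
Relative to $H$, its covariance operator is thus $\mathrm{Id}+A_t$, where
\[
\|A_t\|_{\HS}^2=4\sum_{n,n'}|n||n'||\widehat{k_t}(n,n')|^2\lesssim\|\partial_xk_t\|_{L^2(\T^2)}\|\partial_yk_t\|_{L^2(\T^2)} .
\]
The same inequality holds for each $t$-derivative. We claim that, uniformly in $x_0,r$ and $|t|\le1$,
\begin{equation}\label{eq-HS}
\|\partial_t^la_t\|_H+\|\partial_t^lA_t\|_{\HS}\lesssim_l1\qquad(l\ge0).
\end{equation}

Let $B$ and $B'$ be the arcs of radius $3r$ and $6r$ about $x_0$. The function $\partial_t^la_t$ is supported in $B$, is $O_l(1)$, and has derivative $O_l(1/r)$. So \eqref{eq-H} gives the bound on $a_t$.

The kernel $k_t$ vanishes unless $x$ or $y$ lies in $B$. On $B'\times B'$, it is the sum of $-\log\delta_{-t}(x,y)$ and
\[
\log S(x-y)-\log S\big(\varphi_{-t}(x)-\varphi_{-t}(y)\big),\qquad S(z)=\frac{\sin\pi z}{\pi z}.
\]
The first is a fixed smooth function of $t$, $(x-x_0)/r$ and $(y-x_0)/r$. The second has bounded derivatives $\partial_t^l\partial_x$. Hence $|\partial_t^l\partial_xk_t|\lesssim_l1/r$ on $B'\times B'$.

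Now suppose that one variable lies in $B$ and the other lies outside $B'$, at distance $d$ from $x_0$ in $\T$. We have
\[
\partial_xk_t=\pi\cot\pi(x-y)-\pi\varphi_{-t}'(x)\cot\pi\big(\varphi_{-t}(x)-\varphi_{-t}(y)\big).
\]
Both arguments are at distance at least $d/2$ from $\Z$, and the $t$-derivatives of $\varphi_{-t}$ are $O_l(r)$. Hence $|\partial_t^l\partial_xk_t|\lesssim_l1/d$. Altogether,
\[
\|\partial_t^l\partial_xk_t\|_{L^2(\T^2)}^2\lesssim_lr^2\cdot r^{-2}+r\int_{6r}^\infty z^{-2}\,dz\lesssim1 .
\]
By symmetry of $k_t$, this proves \eqref{eq-HS}.

Since $a_0=0$ and $A_0=0$, there is $t_1>0$, independent of the flow, such that $\|A_t\|_{\HS}\le1/4$ for $|t|\le t_1$. By Lemma~\ref{lem-density} below, the law of $Y_t$ modulo constants then has a density $D_t$ with respect to that of $X$. By the same lemma and \eqref{eq-HS}, the map $t\mapsto D_t$ is smooth in $L^2(\PP)$, with uniformly bounded derivatives of each order. Limits in probability are preserved under absolutely continuous changes of law, so
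\[
\E[\Lambda(\varphi_t\overline M)]=\E[D_t\,\Lambda(\overline M)].
\]
This gives \eqref{eq-QI} for $|t|\le t_1$. For other $t$, use the group property and replace $\Lambda$ by $\Lambda(\varphi_t\,\cdot)$.
\end{proof}

\section{Proofs of Theorems \ref{thm-forward}, \ref{thm-inverse} and the corollaries}\label{sec-proofs}

In \S\S\ref{sec-pfC}--\ref{sec-pfG} we replace $F$ by the function $G$ of \S\ref{sec-phase}. The two differ by a dilation, which changes none of the dimensions.

\subsection{Proof of Theorem~\ref{thm-forward} for cascades}\label{sec-pfC}
We begin with (ii). Fix $\varepsilon\in(0,1)$. Given the weights on and above $\cL_\rho$, each $Z_u$ with $u\in\cL_\rho$ has mean $1$. By two applications of Markov's inequality, with probability at least $1-2\rho^\varepsilon$,
\[
\sum_{u\in\cL_\rho}\nu(I_u)^2\,\one(Z_u>\rho^{-\varepsilon})\le\tfrac12\Sigma_\nu(\rho).
\]
The other cells have $M(I_u)\le\rho^{1-\varepsilon}$. By \eqref{eq-corr} and the Borel--Cantelli lemma, almost surely, for large $R$,
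\begin{equation}\label{eq-compare}
\Sigma_\nu(\rho_R)\le2\,\cC_{G_*\nu}(\rho_R^{1-\varepsilon}).
\end{equation}
Proposition~\ref{prop-cascade} now gives $\dim_FG_*\nu\ge(1-\varepsilon)\dim_2G_*\nu$. This proves (ii).

For (i), put $\phi(s)=s-\log_b\E[W^s]$. This function is continuous and concave on $[0,1]$, with $\phi(0)=0$, $\phi(1)=1$ and $\phi'(1)>0$. So it is strictly increasing, and \eqref{eq-kpz} defines $\zeta$.

For $s\le1$ we have $\E[M(I_u)^s]\le|I_u|^{\phi(s)}$. If $\zeta<s\le1$, then $E$ has $b$-adic covers with $\sum|I_u|^{\phi(s)}$ arbitrarily small. Hence $\dim_HG(E)\le\zeta$ almost surely, as in \cite{BS}.

Now let $0<s<\zeta$, and choose a compact $E'\subset E$ with $\dim_HE'>\phi(s)$. Let $T$ be the tree of closed $b$-adic intervals that meet $E'$. Every cutset of $T$ yields a cover of $E'$, so $\br(T)>b^{\phi(s)}$. Choose the marking probability $\eta$ and a number $p'<b^{-\phi(s)}$ such that
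\[
(1-\eta)\,p'\,\br(T)>1 .
\]
Let $T'$ be the component of the root in $T$ after the marked vertices are deleted. By (T1), percolation with parameter $p'$ on $T'$ survives with positive probability. By (T1) again, the event
\[
\Omega'=\{\br(T')\ge1/p'\}
\]
has positive probability. It depends only on the marks.

Apply (T2) to $T'$ with $A=(W/b)^s$, for which $\min_{0\le\theta\le1}\E[A^\theta]=b^{-\phi(s)}$. Almost surely on $\Omega'$, there is a non-zero flow on $T'$ with capacities $Q_u^s$. We can choose it as a measurable function of $T'$ and its weights, by splitting a maximal flow at each vertex in proportion to the minimal cut values of the children.

The flow defines an admissible measure $\nu$ on $E'$. It has no atoms, since $Q_u\to0$ along every ray, and it satisfies $\nu(I_u)\le Q_u^s$. Therefore $\Sigma_\nu(\rho)\le\rho^s\nu([0,1])$. Proposition~\ref{prop-cascade} gives $\dim_FG(E)\ge s$ almost surely on $\Omega'$. Since $G$ is independent of $\Omega'$, this holds almost surely. Let $s\uparrow\zeta$.\qed

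\subsection{Proof of Theorem~\ref{thm-forward} for GMC}\label{sec-pfG}
Use Lemma~\ref{lem-decomp} and condition on $M_0$. The map $G\circ G_0^{-1}$ is bi-Lipschitz, so Proposition~\ref{prop-gauss} gives
\[
\dim_FG_*\nu\ge\dim_2(G_0)_*\nu=\dim_2G_*\nu .
\]
This is (ii).

Likewise $\dim_HG(E)=\dim_HG_0(E)$. For $s$ below this value, choose a probability measure $\nu$ on $E$, depending only on $M_0$, with $I_s((G_0)_*\nu)<\infty$. The same inequality gives $\dim_FG(E)\ge s$ almost surely. This is (i).\qed

\subsection{Proof of Theorem~\ref{thm-inverse}}
A local flow fixes $0$, so replacing $\overline M$ by $\varphi_t\overline M$ replaces $F^{-1}$ by $\varphi_t\circ F^{-1}$. By Proposition~\ref{prop-GMCQI}, the measure $(F^{-1})_*\nu$ is smoothly quasi-invariant, and so is the set $F^{-1}(E)$ when $E$ is compact. Theorem~\ref{thm-QI} gives (ii), and gives (i) for compact $E$.

Let $E$ be Borel, fix a rational $s\in(0,1)$, and put $\Omega_s=\{\dim_HF^{-1}(E)>s\}$. On $\Omega_s$ there is a probability measure $\nu_F$ with
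\[
\nu_F(E)=1\quad\text{and}\quad I_s\big((F^{-1})_*\nu_F\big)<\infty .
\]
By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, it can be chosen measurably. The deterministic measure $\E[\one_{\Omega_s}\nu_F]$ is inner regular, so it is carried by a countable union of compact sets $E_n\subset E$.

Almost surely on $\Omega_s$, some $E_n$ has $\nu_F(E_n)>0$, and then $\dim_HF^{-1}(E_n)\ge s$. All the sets $F^{-1}(E_n)$ are almost surely Salem. Hence $\dim_FF^{-1}(E)\ge s$ almost surely on $\Omega_s$.\qed

\subsection{Proof of Corollary~\ref{cor-inverse}}
In model (C), take $\nu=\Leb$ and put
\[
\mathcal S(s)=\sum_ub^{-2|u|}Q_u^{-s}.
\]
If $s\le1$ and $\mathcal S(s)<\infty$, then $\Sigma_\nu(\rho)\le\rho^s\mathcal S(s)$. So $\dim_FG_*\nu\ge s$ by Proposition~\ref{prop-cascade}.

Conversely, let $s<\dim_2G_*\nu$. By \eqref{eq-compare}, $\Sigma_\nu(\rho_R)\lesssim\rho_R^{s'}$ for some $s'>s$. A vertex with $\rho/2<Q_u\le\rho$ lies on or below $\cL_\rho$, and it has depth $O(\log(1/\rho))$ by \eqref{eq-depth}. These vertices therefore contribute $O(\rho^{-s}\log(1/\rho)\Sigma_\nu(\rho))$ to $\mathcal S(s)$. Summing over $\rho=\rho_R$ shows that $\mathcal S(s)<\infty$.

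It remains to decide when $\mathcal S(s)$ is finite. Put $A=b^{-2}(W/b)^{-s}$ and $f(s)=b\min_{0\le\theta\le1}\E[A^\theta]$. If $f(s)<1$, subadditivity gives $\E[\mathcal S(s)^\theta]<\infty$ for a minimizing $\theta$. If $f(s)>1$, then $\mathcal S(s)=\infty$ by (T2). By Jensen's inequality, $p\mapsto\E[(W/b)^{-p}]$ is at least $b^p$ and is strictly increasing where it is finite. So $f(s)\le1$ implies $s\le1$ and $f(s')<1$ for all $s'<s$. This proves \eqref{eq-D}.

For log-normal weights, put $p=s\theta$ and $\gamma^2=\sigma^2/\log b<2$. The condition in \eqref{eq-D} becomes
\[
(1+p)(1+\gamma^2p/2)<2\theta\le2 .
\]
The function $2p/((1+p)(1+\gamma^2p/2))$ increases on $[0,1]$. Hence the supremum of $s=p/\theta$ is the root of \eqref{eq-DG}.

In model (G), by Theorem~\ref{thm-forward} it suffices to decide when
\[
\iint_{x<y}M([x,y])^{-s}\,dx\,dy
\]
is finite, for $0<s<1$. If $s<D$, its expectation is finite by (G3). Conversely, suppose it is finite, and put $\alpha=1+\gamma^2/2+\gamma^2s$. The number of dyadic intervals $I$ of length $2^{-n}$ with $M(I)\le2^{-n(\alpha-\varepsilon)}$ is then $O(2^{n(2-s(\alpha-\varepsilon))})$. For all large $n$, a point of local dimension $\alpha$ lies in such an interval. By (G4) with $q=-s$,
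\[
1-\gamma^2s^2/2\le2-s\alpha,
\]
which is equivalent to $s\le D$.\qed

\subsection{Proofs of Corollaries \ref{cor-weld} and \ref{cor-carrier}}
For Corollary~\ref{cor-weld}, condition on $F_1$ and apply Theorem~\ref{thm-inverse} to $F_1(E)$ and $(F_1)_*\nu$. The map $h^{-1}$ has the same form as $h$.

For Corollary~\ref{cor-carrier}, the lower Hausdorff dimension of $M$ is $1-\gamma^2/2$ by (G4). A set of full $M$-measure has full measure for each of the approximating measures given by Theorem~\ref{thm-QI}(ii) and Proposition~\ref{prop-GMCQI}. This proves the first assertion. The second follows from (G4) with $q=1$.\qed

\appendix

\section{Gaussian densities}

\begin{lemma}\label{lem-density}
Let $X$ be the standard Gaussian of a real Hilbert space $H$. Let $a\in H$, and let $A$ be a symmetric operator with $\|A\|_{\HS}<1/2$. The Gaussian law with mean $a$ and covariance $\mathrm{Id}+A$ has a density $D(a,A)$ with respect to the law of $X$. The map $(a,A)\mapsto D(a,A)\in L^2(\PP)$ is smooth. Its derivatives of each order are bounded when $\|a\|_H$ is bounded and $\|A\|_{\HS}\le1/4$.
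\end{lemma}

\begin{proof}
Let $\mathcal I_n$ denote the $n$-fold Wiener integral, for which $\|\mathcal I_n(f)\|_2\le\sqrt{n!}\,\|f\|$ \cite{Jan}. Regard $A$ as an element of $H\otimes H$, and put
\[
D(a,A)=\sum_{j,l\ge0}\frac{\mathcal I_{j+2l}(a^{\otimes j}\otimes A^{\otimes l})}{j!\,l!\,2^l}.
\]
We have $(j+2l)!\le2^{j+4l}j!\,(l!)^2$. So the $(j,l)$ term comes from a multilinear map of norm at most $2^{j/2}2^l/\sqrt{j!}$. The series and all its derivatives therefore converge uniformly on the stated sets, and locally uniformly for $\|A\|_{\HS}<1/2$.

For $f\in H$, integrating term by term gives
\[
\E\big[D(a,A)\,e^{\langle X,f\rangle-\|f\|^2/2}\big]=e^{\langle a,f\rangle+\langle Af,f\rangle/2}.
\]
Thus $D(a,A)\,d\PP$ has the Laplace transform of the required Gaussian law.
\end{proof}

\end{document}
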